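\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\tpl}[1]{\langle #1\rangle}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\en}{\mathit{en}}
\newcommand{\last}{\mathit{last}}
\newcommand{\EXP}{\textup{\textsc{Exptime}}}
\newcommand{\TWOEXP}{\textup{\textsc{2Exptime}}}

\begin{document}

\title{Hybrid Graded $\mu$-Calculus Module Checking without Tree Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Module checking asks whether an open system meets its specification in every
environment. For the $\mu$-calculus with nominals and graded modalities,
Ferrante, Murano and Parente proved that the problem is \EXP-complete for
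finite-state systems, and that for pushdown systems it is \TWOEXP-complete,
and \EXP-complete in the size of the system. We give a short proof of both
theorems by a single reduction to parity games. The key step is an elementary
ranking lemma, which turns the effect of nominals on fixpoints into a condition
on single edges. Graded modalities need only counters. Grades may be binary and
formulas may be unguarded. We end with a note on when the finite-state problem
is polynomial in the size of the system.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \emph{model checking}, one decides whether a model of a system satisfies a
temporal formula. When the system is \emph{open}, its environment may disable
some transitions, and may do so differently after different histories.
\emph{Module checking}~\cite{KVW01} asks whether the formula holds however the
environment prunes the unwinding of the system. For CTL, this problem is
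\EXP-complete on finite-state systems~\cite{KVW01}. On \emph{open pushdown
systems} it is \TWOEXP-complete, and \EXP-complete for a fixed
formula~\cite{BMP10}.

The \emph{hybrid graded $\mu$-calculus}~\cite{BLMV08} adds two constructs to the
$\mu$-calculus: \emph{graded modalities}, which count successors, and
\emph{nominals}, which name single states. A named state must not be duplicated,
so a system unwinds into a \emph{quasi-forest}, that is, a forest with extra
edges leading back to the roots. Ferrante, Murano and
Parente~\cite[Sections~5 and~6]{FMP08} showed that module checking for this
logic has the same complexity as for CTL, in both settings.

Their proof encodes quasi-forests as padded trees, builds a tree automaton for
the system, and relativizes the formula. It then invokes the translation of
formulas into graded alternating tree automata due to Bonatti, Lutz, Murano and
Vardi. In that translation, nominals are handled by automata that jump to the
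roots, and these are simulated by two-way automata~\cite{BLMV08}. The pushdown
case needs a further conversion into nondeterministic tree automata, by means of
strategies, promises and annotations. Later work on pushdown module checking
also uses tree automata, for logics without nominals~\cite{ALMSV13,BMP26}.

In this paper, we prove both theorems directly, with one game. Eve builds a
pruning together with a justification of the negated formula, and Adam follows
one branch of it. A word automaton checks that no least fixpoint is unfolded
forever along this branch. The obstacle is that an unfolding may return to the
roots infinitely often, and then it lies on no branch. For example, two roots
might each justify ``eventually $p$'' by pointing to the other. We exclude this
by asking Eve for small integer \emph{ranks} that never increase along an edge
(Lemma~\ref{lem:rank}). Since the ranks are checked locally, the word automaton
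knows nothing about nominals, grades or the system.

The upper bounds rest on three classical facts: the game semantics of the
ordinary $\mu$-calculus, determinization of B\"uchi word automata, and the
complexity of finite and pushdown parity games. No result of~\cite{FMP08}
or~\cite{BLMV08} is used. The lower bounds are inherited from CTL, as
in~\cite{FMP08}. We do not treat the separate results of~\cite{FMP08} on inverse
programs.

Several of the ideas are borrowed. Games monitored by a determinized word
automaton are the standard route to $\mu$-calculus
satisfiability~\cite{NW96,HP22}. The closest such work is~\cite{HS24}, which
covers graded and unguarded formulas without nominals. Guessing information
about the roots in advance goes back to~\cite{SV01}, and~\cite{Bed24} uses
guessed summaries to separate the trees of a quasi-forest for logics with
regular path expressions. Scanning successors with binary counters is as
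in~\cite{Tob01}, and our stack tags are as in~\cite{EKS03}. The ranks are
modeled on those used to complement B\"uchi automata~\cite{Kla91,KV01}. What is
new, to our knowledge, is their use for nominals, with a bound that depends on
the number of roots in place of the width of a run.

Sections~\ref{sec:prelim} and~\ref{sec:mc} define the logic and the two
problems, and Section~\ref{sec:tools} collects the tools.
Section~\ref{sec:finite} presents the game and settles the finite-state case.
Section~\ref{sec:pushdown} plays the same game on a pushdown system.
Section~\ref{sec:notes} comments on the dependence on the number of roots.

\section{Preliminaries}\label{sec:prelim}

This section fixes the logic and states its game semantics in the form we need.

\subsection{Hybrid Graded $\mu$-Calculus}

Formulas are given by
\[
\theta ::= \mathbf{true}\mid\mathbf{false}\mid a\mid\neg a\mid y\mid
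\theta\vee\theta\mid\theta\wedge\theta\mid\tpl{m,\alpha}\theta\mid
[m,\alpha]\theta\mid\mu y.\theta\mid\nu y.\theta ,
\]
where $a$ is an atomic proposition or a nominal, $y$ is a variable, $\alpha$ is
an atomic program, and $m\ge0$ is written in binary. A \emph{Kripke structure}
$\K=\tpl{W,W_0,R,L}$ has a set $W$ of states, a finite nonempty set
$W_0\subseteq W$ of initial states, a relation $R(\alpha)\subseteq W\times W$ for
each program, and a set $L(a)\subseteq W$ for each $a$. If $a$ is a nominal,
$L(a)$ consists of one initial state.

The formula $\tpl{m,\alpha}\theta$ holds at a state if more than $m$ of its
$\alpha$-successors satisfy $\theta$, and $[m,\alpha]\theta$ holds if at most $m$
of them fail to satisfy $\theta$. The other constructs have their usual meaning.
Following~\cite{FMP08}, $\K$ \emph{satisfies} a sentence if the sentence holds at
some initial state.

From now on, $\varphi$ is the input sentence and $\psi$ is its negation, obtained
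by dualizing all operators and renamed so that no variable is bound twice. Let
$\Psi$ be the set of subformulas of $\psi$, and let $n=|\Psi|=O(|\varphi|)$.

\subsection{Certificates}

Each $\theta\in\Psi$ gets a \emph{priority} $\Omega(\theta)<2n$. A variable $y$
has priority $2s+1$ if it is bound in $\mu y.\theta'$ and $2s$ if it is bound in
$\nu y.\theta'$, where $s$ is the number of subformulas of $\theta'$. All other
formulas have priority $0$. A pair $(x,\theta)$ has the priority of $\theta$. An
infinite path in a graph with priorities is \emph{bad} if the greatest priority
occurring infinitely often on it is odd. Paths may start anywhere and may repeat
vertices.

A \emph{certificate} on $\K$ is a directed graph on a subset of $W\times\Psi$
that includes $W_0\times\{\psi\}$. In each edge $(x,\theta)\to(x',\theta')$, the
state $x'$ is $x$ or a successor of $x$. Each vertex $(x,\theta)$ meets the
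following conditions.
\begin{enumerate}
\item[(C1)] If $\theta$ is a constant or a literal, it holds at $x$. If $\theta$
is a conjunction (resp., disjunction), there is an edge to $(x,\theta')$ for
each (resp., some) operand $\theta'$. If $\theta$ is $\mu y.\theta'$ or
$\nu y.\theta'$, or is the variable $y$ bound by that formula, there is an edge
to $(x,\theta')$.
\item[(C2)] If $\theta$ is $\tpl{m,\alpha}\theta'$ (resp., $[m,\alpha]\theta'$),
there is an edge to $(x',\theta')$ for more than $m$ (resp., all but at most $m$)
of the $\alpha$-successors $x'$ of $x$.
\end{enumerate}

\begin{prop}\label{prop:cert}
The sentence $\psi$ holds at all initial states of $\K$ iff $\K$ has a
certificate without bad paths.
\end{prop}

\begin{proof}
We use the classical theorem for the ordinary
$\mu$-calculus~\cite{SE89,EJ91}: a sentence holds at a state iff the verifier
wins the evaluation parity game from there, and she has one memoryless strategy
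that wins from all her winning positions.

Treat nominals as propositions. Add each set $X\subseteq W$ as a new state, with
an edge labeled $\ni$ to each of its elements. For each graded modality
$\heartsuit$ of $\psi$, with program $\alpha$, add an edge labeled $\heartsuit$
from $x\in W$ to each set $X$ of $\alpha$-successors of $x$ that is large enough
for (C2). Replacing each $\heartsuit\theta'$ by the ordinary formula
$\tpl{\heartsuit}[\ni]\theta'$ preserves truth at the states of $W$, by induction
on formulas.

Given a memoryless winning strategy, take the positions and moves reachable from
$W_0\times\{\psi\}$ under it, and contract each such pair of modal steps to one
edge. This gives a certificate without bad paths. Conversely, given such a
certificate, the verifier wins by making her choices among its edges.
\end{proof}

\section{Modules and Module Checking}\label{sec:mc}

A \emph{module} $\M=\tpl{W_s,W_e,W_0,R,L}$ is a Kripke structure whose set $W$ of
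states is split into \emph{system states} $W_s$ and \emph{environment states}
$W_e$. The set $\suc(w)$ of successors of a state $w$, under all programs, is
finite and ordered.

A \emph{node} is a finite path $x$ of $\M$ whose first state is initial and whose
other states are not. Its last state is $\last(x)$, and the nodes $w\in W_0$ are
the \emph{roots}. For $w'\in\suc(\last(x))$, let $x\cdot w'$ be the root $w'$ if
$w'\in W_0$, and the \emph{child} $xw'$ otherwise.

An \emph{execution} of $\M$ is generated from the roots by choosing, at each node
$x$ reached, a set $\en(x)\subseteq\suc(\last(x))$ of \emph{enabled} successors.
All successors are enabled at a system state, and at least one is enabled at an
environment state that has any.\footnote{Thus a state without successors gives a
leaf. To forbid executions with leaves, drop the exception in step~(3) of the
game in Section~\ref{sub:game}.} The execution is a Kripke structure whose
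initial states are the roots. A node $x$ carries the propositions and nominals
of $\last(x)$. Its $\alpha$-successors are the nodes $x\cdot w'$ with
$w'\in\en(x)$ and $(\last(x),w')\in R(\alpha)$. Up to the names of nodes, the
executions are the quasi-forests in the set $\mathit{exec}(\M)$ of~\cite{FMP08}.

We write $\M\models_r\varphi$ if every execution satisfies $\varphi$.
\emph{Module checking} is the problem of deciding this for a finite $\M$. Thus
$\M\not\models_r\varphi$ iff $\psi$ holds at all roots of some execution.

An initial state is \emph{shared} if it has an incoming transition. We write $J$
for the set of shared states and put $k=|J|$.

\subsection{Open Pushdown Systems}

An \emph{open pushdown system} $\Sy$ has finite sets of control states and stack
symbols, and a finite set $C_0$ of initial configurations. For each program
$\alpha$ it has finitely many rules $(q,A)\to(q',\beta)$. Such a rule gives an
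$\alpha$-transition from each configuration $(q,A\gamma)$ to $(q',\beta\gamma)$.
A special symbol always marks the bottom of the stack and occurs nowhere else.
The pair $(q,A)$ determines the atomic propositions of $(q,A\gamma)$, and whether
it belongs to the system or to the environment. Each nominal names an element of
$C_0$.

The configurations form a module $\M_\Sy$ with $W_0=C_0$. \emph{Pushdown module
checking} asks whether $\M_\Sy\models_r\varphi$. The sizes $|\M|$ and $|\Sy|$ are
the lengths of the descriptions.

\section{Word Automata and Parity Games}\label{sec:tools}

A parity game is played by Eve and Adam, and Eve wins an infinite play iff it is
not bad. In a \emph{pushdown} parity game, the positions are the configurations
of a pushdown system, and the control state determines the owner and the
priority. We use the following known results.

\begin{prop}[\cite{Saf88,Pit07}]\label{prop:det}
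Given a nondeterministic B\"uchi word automaton with $s$ states over an alphabet
$\Sigma$, one can construct a deterministic parity automaton for the complement
language with $2^{O(s\log s)}$ states and $O(s)$ priorities, in time polynomial
in $|\Sigma|$ and $2^{s\log s}$.
\end{prop}

\begin{prop}[\cite{Zie98,Wal01}]\label{prop:games}
The winner from a given position can be computed in time $N^{O(d)}$ for a parity
game with $N$ positions and $d$ priorities, and in time $2^{\poly(N)}$ for a
pushdown parity game whose description has length $N$.
\end{prop}

\begin{prop}[\cite{KVW01,BMP10}]\label{prop:ctl}
For CTL, with a single initial state that is unwound into a tree, module checking
is \EXP-hard. Pushdown module checking is \TWOEXP-hard, and is \EXP-hard for
some fixed formula.
\end{prop}

We need just one automaton. Its letters are the pairs $(E,D)$ of binary relations
on $\Psi$. A word $(E_0,D_0)(E_1,D_1)\cdots$ describes a graph on
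$\mathbb{N}\times\Psi$, in which $E_i$ gives the edges inside layer $i$ and $D_i$
gives the edges from layer $i$ to layer $i+1$.

\begin{lemma}\label{lem:aut}
In time $2^{\poly(n)}$ one can construct a deterministic parity automaton $\A$
with $O(n^2)$ priorities that accepts a word iff no bad path in its graph meets
infinitely many layers.
\end{lemma}

\begin{proof}
A B\"uchi automaton with $O(n^2)$ states can guess a suffix of such a path. It
waits for some time and then enters a state $(\theta,p,0)$, with $p$ an odd
priority. On the letter $(E,D)$, it may move from $(\theta,p,f)$ to
$(\theta',p,f')$, where $f,f'\in\{0,1\}$, if there is a sequence
\[
\theta=\theta_0\mathrel{E}\theta_1\mathrel{E}\cdots\mathrel{E}\theta_j
\mathrel{D}\theta'\qquad(j\ge0)
\]
with $\max_i\Omega(\theta_i)\le p$, and with equality if $f'=1$. The states
$(\theta,p,1)$ are accepting. Now apply Proposition~\ref{prop:det}.
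\end{proof}

\section{Deciding Finite-State Module Checking}\label{sec:finite}

We first prove the ranking lemma, then define the game, and finally count its
positions. The module is assumed to be finite only for the resulting time bound.

\subsection{Ranks}

Consider a directed graph with finitely many priorities, and a set $Z$ of its
vertices. Suppose that each vertex $u$ has a \emph{rank}
$r_p(u)\in\{0,1,2,\ldots\}$ for each odd priority $p$. An edge $u\to v$
\emph{respects the ranks} if, for every odd priority $p\ge\Omega(u)$, we have
$r_p(u)\ge r_p(v)$, with strict inequality whenever
\begin{enumerate}[(i)]
\item $\Omega(u)=p$ and $r_p(v)$ is even, or
\item $u\in Z$ and $r_p(v)$ is odd.
\end{enumerate}

\begin{lemma}\label{lem:rank}
\textup{(a)} If all edges respect the ranks, then every bad path visits $Z$ only
finitely often.
\textup{(b)} If $Z$ is finite and there is no bad path, then there are ranks in
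$\{0,\ldots,2|Z|+1\}$ that all edges respect.
\end{lemma}

\begin{proof}
(a) Let $p$ be the greatest priority that occurs infinitely often on a bad path.
From some point on, no priority exceeds $p$, so $r_p$ does not increase and is
eventually constant. By (i), the constant is odd. By (ii), the path then avoids
$Z$.

(b) Fix an odd priority $p$. An \emph{$m$-chain} is a finite path that has no
priority above $p$ and contains a subsequence $u_m,\ldots,u_1$, in this order,
with $\Omega(u_i)=p$ for odd $i$ and $u_i\in Z$ for even $i$. If $m\ge2|Z|+2$,
then $u_i=u_j$ for some even $i>j$. The segment between these two occurrences is
a cycle through $u_{i-1}$, and repeating it gives a bad path. Hence
$m\le2|Z|+1$.

Let $r_p(u)$ be the largest $m\ge1$ such that an $m$-chain starts at $u$, or $0$
if there is none. Consider an edge $u\to v$ with $\Omega(u)\le p$, and let
$m=r_p(v)$. Put $u$ in front of an $m$-chain starting at $v$, or take $u$ alone
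if $m=0$. This shows that $r_p(u)\ge m$. In cases (i) and (ii), the new vertex can
serve as $u_{m+1}$, so $r_p(u)>m$.
\end{proof}

We apply the lemma to certificates on executions, with $Z$ the set of vertices
$(x,\theta)$ such that $x$ is a shared root. Then $|Z|\le kn$, and $(x,\theta)\in
Z$ iff $\last(x)\in J$.

\subsection{The Game}\label{sub:game}

A \emph{label} $\lambda=(T,E,r)$ describes the part of a ranked certificate that
lies at one node. It consists of a set $T\subseteq\Psi$, a set
$E\subseteq T\times T$ of edges, and ranks $r_p(\theta)\le2kn+1$ for
$\theta\in T$. When a label is placed at a state $w$, its vertices count as
members of $Z$ iff $w\in J$. The label \emph{fits} $w$ if the graph $(T,E)$
satisfies (C1) at $w$, has no bad path, and has only edges that respect the
ranks.

A \emph{guess} $g$ assigns a label to each shared state. The game $\G_g$ opens
with Adam choosing $w\in W_0$. Eve answers with a label $\lambda=(T,E,r)$ such
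that $\psi\in T$, and such that $\lambda=g(w)$ if $w\in J$. She loses if there is
none. The play continues in rounds, and a round from $(w,\lambda)$ goes as
follows.
\begin{enumerate}[(1)]
\item Eve loses unless $\lambda$ fits $w$.
\item The states $w'\in\suc(w)$ are treated one at a time, in order. If
$w\in W_e$, Eve may disable $w'$. Otherwise she enables it by naming a label
$\lambda'=(T',E',r')$ and a set $D\subseteq T\times T'$ of edges that respect the
ranks.
\begin{itemize}
\item If an enabled $w'$ is shared, $\lambda'$ must be $g(w')$.
\item If an enabled $w'$ is not shared, Adam either \emph{passes} or
\emph{descends}. If he descends, the letter $(E,D)$ is output, this round is
abandoned, and a new round starts from $(w',\lambda')$.
\end{itemize}
\item If all successors have been treated, the play ends. Eve wins iff she has
enabled some successor (unless $\suc(w)$ is empty), and the sets $D$ of this
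round provide the edges required by (C2) for every graded formula in $T$. Only
enabled successors are counted.
\end{enumerate}
Eve wins an infinite play iff $\A$ accepts its output.

\begin{lemma}\label{lem:game}
For every module $\M$, finite or not, $\M\not\models_r\varphi$ iff Eve has a
winning strategy in $\G_g$ for some guess $g$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ holds at all roots of an execution. Take a certificate $G$
without bad paths (Proposition~\ref{prop:cert}) and rank it by
Lemma~\ref{lem:rank}(b). Let $\lambda_x$ be the restriction of $G$ and its ranks
to the node $x$, and put $g(w)=\lambda_w$ for $w\in J$.

Eve keeps track of a node $x$ such that the current round starts from
$(\last(x),\lambda_x)$, beginning with the root chosen by Adam. She enables the
states $w'\in\en(x)$. For each of them she names $\lambda_{x\cdot w'}$ and the
edges of $G$ from $x$ to $x\cdot w'$. These moves are legal and pass the tests in
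(1) and (3). An infinite play follows a branch of the execution, and its output
describes a subgraph of $G$. That subgraph has no bad path, so $\A$ accepts.

Conversely, let $\sigma$ be a winning strategy in $\G_g$. We build an execution
inductively. With each node $x$ we associate a label $\lambda_x$ and a history
$\pi_x$, consistent with $\sigma$, that ends at the start of a round from
$(\last(x),\lambda_x)$. For a root $w$, the history $\pi_w$ is the opening in
which Adam chooses $w$.

Given $\pi_x$, play the next round with Eve following $\sigma$ and Adam always
passing. Let $\en(x)$ be the set of states that Eve enables, and let $D_{x,w'}$ be
the set of edges that she names for $w'\in\en(x)$. If $w'$ is not shared, it is
not initial. In this case let $\pi_{xw'}$ agree with this play up to Eve's move at
$w'$, after which Adam descends, and let $\lambda_{xw'}$ be the label she named.
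If $w'$ is shared, she named $g(w')=\lambda_{w'}$. In both cases the label named
for $w'$ is $\lambda_{x\cdot w'}$.

Eve wins the play in which Adam always passes after $\pi_x$, so the tests in (1)
and (3) succeed at every $x$. Hence the sets $\en(x)$ define an execution.
Moreover, the labels $\lambda_x$ and the edge sets $D_{x,w'}$ form a certificate
on it, and all its edges respect the ranks.

Suppose that this certificate has a bad path. By Lemma~\ref{lem:rank}(a), some
suffix of the path avoids $Z$. Every edge of a set $D_{x,w'}$ with $w'$ shared
ends in $Z$. So each edge of the suffix either belongs to a label or leads from a
node to one of its children. The suffix cannot remain at one node $x$ forever,
since $\lambda_x$ fits $\last(x)$. It therefore runs down an infinite branch. The
histories $\pi_x$ along this branch extend one another, and their limit is a play
consistent with $\sigma$. The graph of its output has a bad path through
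infinitely many layers, so $\A$ rejects. This contradicts the choice of $\sigma$.

Thus there is no bad path, and $\psi$ holds at all roots by
Proposition~\ref{prop:cert}.
\end{proof}

\subsection{Complexity}\label{sub:count}

Step (3) does not need the list of Eve's moves in the round. It needs one bit,
recording whether she has enabled a successor, and one counter for each graded
formula $\theta$. If $\theta=\tpl{m,\alpha}\theta'$, we count the enabled
$\alpha$-successors with $(\theta,\theta')\in D$. If $\theta=[m,\alpha]\theta'$,
we count those with $(\theta,\theta')\notin D$. Counting can stop at $m+1$, so each
counter has $O(|\varphi|)$ bits.

A position of $\G_g$ therefore consists of the current state $w$, the index of the
successor being treated, and a \emph{memory}. The memory holds the current step,
the label $\lambda$, Eve's latest move $(\lambda',D)$, the bit, the counters, and
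the state of $\A$ on the output so far. There are at most
$2^{n+n^2}(2kn+2)^{n^2}$ labels. So, for some
\[
B=(k+2)^{\poly(|\varphi|)},
\]
the memory has at most $B$ values and there are at most $B^k$ guesses. Each test
in the rules takes time polynomial in the size of the input. Give each position
the priority of its state of $\A$, and send finished plays to a winning or a
losing sink. Since rounds are finite, this makes $\G_g$ a parity game with
$O(n^2)$ priorities.

If $\M$ is finite, the game has $O(|W|^2B)$ positions. By Lemma~\ref{lem:game}
and Proposition~\ref{prop:games}, trying all guesses decides
$\M\models_r\varphi$ in time $B^k(|\M|B)^{O(n^2)}$. As $k\le|\M|$, this is at
most $|\M|^{(k+1)\poly(|\varphi|)}$, which is singly exponential in the input.

For hardness, take a CTL instance from Proposition~\ref{prop:ctl}. Add a fresh
copy of the initial state, with the same propositions, owner and outgoing
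transitions, and make it the only initial state. No state is then shared, and the
executions are exactly the pruned computation trees of the original system. Since
CTL translates linearly into the $\mu$-calculus, we have proved the first theorem.

\begin{theorem}\label{thm:finite}
Module checking for the hybrid graded $\mu$-calculus is \EXP-complete. It can be
decided in time $|\M|^{(k+1)\poly(|\varphi|)}$, where $k\le|\M|$ is the number of
shared states.
\end{theorem}

\section{Deciding Pushdown Module Checking}\label{sec:pushdown}

Let $\Sy$ be an open pushdown system. Lemma~\ref{lem:game} applies to $\M_\Sy$,
so it remains to present $\G_g$ as a pushdown game. The set $J$ is computed by
matching the right-hand sides of the rules against the configurations in $C_0$.

The successors of a configuration $(q,A\gamma)$ correspond one-to-one to the
distinct right-hand sides $(q',\beta)$ of the rules for $(q,A)$. Thus $(q,A)$
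determines all that a round needs to know about the module, with one exception. The
round must know whether the configuration or one of its successors belongs to
$C_0$, and if so, which element it is.

To provide this, let $U$ be the set of suffixes of the stacks in $C_0$, including
the empty word. Put $t(\gamma)=\gamma$ if $\gamma\in U$, and $t(\gamma)=*$
otherwise. Tag each stack symbol with $t(\gamma)$, where $\gamma$ is the word
below it. Since $U$ is closed under suffixes, $t(\beta\gamma)$ is determined by
$\beta$ and $t(\gamma)$. Hence the rules can maintain the tags. For the same
reason, $q$, $A$ and $t(\gamma)$ determine which element of $C_0$, if any, equals
$(q,A\gamma)$ or a given successor $(q',\beta\gamma)$.

Now keep the tagged stack of the current configuration as the stack of the game.
Keep $q$, the successor index and the memory of Section~\ref{sub:count} in the
control state. The opening move pushes the chosen initial stack. After that, the
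stack changes only when Adam descends, and then by a rule of $\Sy$. This is a
pushdown parity game, and it can be written down in time $(|\Sy|B)^{O(1)}$. By
Proposition~\ref{prop:games}, solving it for all guesses takes time
\[
B^k\cdot2^{(|\Sy|B)^{O(1)}}\ \le\ 2^{\,|\Sy|^{O(1)}(k+2)^{\poly(|\varphi|)}} .
\]
Since $k\le|\Sy|$, this bound is doubly exponential in the input, and singly
exponential in $|\Sy|$ for each fixed $\varphi$.

For hardness, repeat the reduction of Section~\ref{sub:count}, this time with a
fresh copy of the initial control state. The reduction transforms the system and
the formula independently, each with linear growth. So the lower bounds for CTL
carry over in each of the two parameters, and Proposition~\ref{prop:ctl} completes
the proof of the second theorem.

\begin{theorem}\label{thm:pushdown}
Pushdown module checking for the hybrid graded $\mu$-calculus can be decided in
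time $2^{\,|\Sy|^{O(1)}(k+2)^{\poly(|\varphi|)}}$, which is doubly exponential in
the size of the formula and singly exponential in the size of the system. The
problem is \TWOEXP-complete. In the size of the system it is \EXP-complete: it is
in \EXP\ for every fixed formula, and \EXP-hard for some fixed formula.
\end{theorem}

\section{Notes on the Number of Shared Roots}\label{sec:notes}

The introduction of~\cite{FMP08} also states that the finite-state problem is
polynomial in the size of the system. In the encoding used there, every edge to a
root leads to a state named by a nominal, so $k$ is at most the number of
nominals. For a fixed formula and a fixed set of nominals,
Theorem~\ref{thm:finite} then gives this polynomial bound. Our theorems also allow
arbitrarily many shared states. In that generality there is no polynomial bound,
unless $\mathrm{P}=\mathrm{NP}$.

\begin{prop}
If $k$ is unbounded, module checking is $\mathrm{coNP}$-hard for a fixed formula.
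\end{prop}

\begin{proof}
Given a propositional formula $\chi$ in conjunctive normal form, build a module
with one program $\alpha$ as follows. A state $s$ has an edge to each clause. Each
clause has an edge to each of its literals, and each literal to its variable. Each
variable has edges to two states $0$ and $1$, which have only self-loops. The
variables are the environment states, and $W_0$ consists of $s$ and the variables.
The proposition $a$ holds only at $s$, and $b$ holds at the positive literals and
at $1$. Write $\Diamond$ for $\tpl{0,\alpha}$ and $\Box$ for $[0,\alpha]$, and let
$\varphi$ be the negation of
\[
\psi=\neg a\vee\Box\Diamond\bigl((b\wedge\Box\Box b)\vee
(\neg b\wedge\Box\Box\neg b)\bigr).
\]
Each variable occurs exactly once in an execution, where it enables a nonempty
subset of $\{0,1\}$. The sentence $\psi$ holds at all roots iff every clause has a
literal whose variable enables only the value that makes the literal true. Such an
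execution exists iff $\chi$ is satisfiable. Hence $\M\models_r\varphi$ iff $\chi$
is unsatisfiable.
\end{proof}

\end{document}
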